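\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem*{thmone}{Theorem~\ref{thm:product}}
\newtheorem*{thmtwo}{Theorem~\ref{thm:sparse}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A least-squares proof relating one-way classical\\ and quantum communication complexities}
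\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-way communication, Alice holds $x$, Bob holds $y$, and Bob must output $f(x,y)$ after a single message from Alice. How much can they save if that message is quantum? Boddu, Jain and Lin (Quantum, 2023) bounded the saving in two settings. We give short proofs of both of their theorems from first principles.

Write $\sfR^{1,\mu}_\eps$, $\sfQ^{1,\mu}_\eps$ and $\sfQ^{1,\mu,*}_\eps$ for the classical, quantum and entanglement-assisted one-way complexities with error $\eps$ under the input distribution $\mu$.
\begin{enumerate}
\item If $\mu$ is a product distribution, $f$ takes $d$ values and $\eps\le 1-1/d$, then
\[
\sfR^{1,\mu}_{2\eps-d\eps^2/(d-1)+\eta}(f)\le 2\,\sfQ^{1,\mu,*}_\eps(f)+O(\log\log(1/\eta)),
\]
and the factor $2$ disappears without entanglement. The proof takes about a page. It replaces the pretty good measurement and its near-optimality theorem by a measurement defined through least squares, whose error is bounded by one application of Cauchy--Schwarz. No entropic quantity is used.
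\item For arbitrary $\mu$ and Boolean $f$ of column sparsity $\CS(f)$, the bound $O(\CS(f)\,\sfQ^{1,\mu}_\eps(f)/\eta^3)$ on $\sfR^{1,\mu}_{3\eta}(f)$ was obtained with classical shadows. Plain hashing gives the stronger bound $\lceil\log(\CS(f)/\eta)\rceil$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Communication complexity asks how much two parties must say to each other to evaluate a function of their combined inputs; see~\cite{KN} for background. In the one-way model Alice receives $x\in\X$ and sends one message, and Bob, who receives $y\in\Y$, announces a value for $f(x,y)$. The message may consist of bits or of qubits, and in the quantum case the parties may also be given prior entanglement.

We denote the three resulting complexities by $\sfR^1_\eps(f)$, $\sfQ^1_\eps(f)$ and $\sfQ^{1,*}_\eps(f)$ when the error is at most $\eps$ on every input. A superscript $\mu$ means that the error is averaged over $(x,y)\sim\mu$. A superscript $\mu_X$ means that it is averaged over $x$ and maximized over $y$. Classical protocols may use public coins. Section~\ref{sec:prelim} has the definitions.

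In the worst case, quantum messages can be much shorter than classical ones. The gap is exponential for some partial functions~\cite{GKKRW}. For total functions, a quadratic gap is now known~\cite{Gav}, and an exponential one if entanglement is allowed~\cite{AKLN}. When $x$ and $y$ are independent, however, the advantage almost vanishes~\cite{BJL}. The purpose of this paper is to give an elementary explanation of that fact.

\subsection*{Previous results}

For Boolean $f$ and constant error, Kremer, Nisan and Ron~\cite{KNR} bounded the classical complexity under any product distribution in terms of the VC dimension of $f$. The random access code bound of Ambainis, Nayak, Ta-Shma and Vazirani~\cite{ANTV} leads to a matching quantum lower bound for the hardest product distribution. Another comparison goes through the rectangle bound~\cite{JKN,JZ}. Neither route compares the two models under the same distribution.

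Boddu, Jain and Lin~\cite{BJL} did so. For every product distribution $\mu$ and every $f$ with $d$ values, they proved
\[
\sfR^{1,\mu}_{2\eps-d\eps^2/(d-1)+\eta}(f)\le 2\,\sfQ^{1,\mu,*}_\eps(f)+O(\log\log(1/\eta)),
\]
together with three variants. Their proof, the only one we know of, has four ingredients.
\begin{enumerate}
\item For each $y$, Bob's measurement is exchanged for a pretty good measurement. The loss is controlled by Renes's sharpening~\cite{Renes} of the Barnum--Knill theorem~\cite{BK}, which Renes derives from the data processing inequality for the sandwiched R\'enyi divergence.
\item Following K\"onig and Terhal~\cite{KT}, these measurements are shown to be coarse-grainings of a single one.
\item The max-information between $x$ and the outcome is bounded, using monotonicity and a dimension bound from~\cite{BCR}.
\item The outcome is compressed by a theorem of Jain, Radhakrishnan and Sen~\cite{JRS03,JRS05}.
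\end{enumerate}
For arbitrary $\mu$ and Boolean $f$, they combined compression with the classical shadows of Huang, Kueng and Preskill~\cite{HKP} to obtain
\begin{equation}\label{eq:old}
\sfR^{1,\mu}_{3\eta}(f)=O\big(\CS(f)\,\sfQ^{1,\mu}_\eps(f)/\eta^3\big)
\qquad\text{whenever }\eps/\eta+\eta<1/2 .
\end{equation}
Here $\CS(f)=\max_y\min_{z\in\{0,1\}}|\{x: f(x,y)=z\}|$ is the column sparsity.

\subsection*{Our results}

The first theorem is the main result of~\cite{BJL}, with all four of its inequalities and an explicit additive term.

\begin{thm}\label{thm:product}
Let $f:\X\times\Y\to\Z\cup\{\bot\}$ with $d=|\Z|\ge2$, and let $\mu$ be a product distribution supported on $f^{-1}(\Z)$. Let $0\le\eps\le1-1/d$ and $\eta>0$. Put $h(t)=2t-dt^2/(d-1)$, and let $r$ be the least nonnegative integer with $2^r\ge\ln(1/\eta)$. Then, for both $\nu=\mu$ and $\nu=\mu_X$,
\[
\sfR^{1,\nu}_{h(\eps)+\eta}(f)\le 2\,\sfQ^{1,\nu,*}_\eps(f)+r
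\qquad\text{and}\qquad
\sfR^{1,\nu}_{h(\eps)+\eta}(f)\le \sfQ^{1,\nu}_\eps(f)+r .
\]
\end{thm}

Thus $r=\lceil\log\ln(1/\eta)\rceil=O(\log\log(1/\eta))$ for $\eta<1/e$, and $r=0$ otherwise. The second theorem strengthens~\eqref{eq:old}.

\begin{thm}\label{thm:sparse}
Let $f:\X\times\Y\to\{0,1,\bot\}$ and $0<\eta<1/2$. Then $\sfR^1_\eta(f)\le\lceil\log(\CS(f)/\eta)\rceil$, where the right side is read as $0$ if $\CS(f)=0$. Consequently, if $\eps>0$ and $\eps/\eta+\eta<1/2$, then every distribution $\mu$ supported on $f^{-1}(\{0,1\})$ satisfies
\[
\sfR^{1,\mu}_{3\eta}(f)\le \CS(f)\,\sfQ^{1,\mu}_\eps(f)/\eta .
\]
\end{thm}

Neither proof uses any of the results quoted above.

\subsection*{Proof overview}

Suppose that Bob's data were classical. He could draw a sample $c$ from the posterior distribution of $x$ and answer $f(c,y)$. The posterior probability of $c$ is the least-squares predictor of the indicator of the event $x=c$, and least squares makes equally good sense for quantum data. If $\rho$ is Bob's average state, the relevant inner product on observables is $\operatorname{Re}\Tr(\rho AB)$.

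We define one predictor $E_c$ for each $c$ in this way. A look at its eigenvectors shows that $E_c$ is positive, and the predictors sum to the identity, so they form a measurement. Now fix $y$, let $F$ be the strategy ``measure, obtain $c$, answer $f(c,y)$'', and let $M$ be Bob's original strategy. By the definition of the predictors, $M$ succeeds with probability $\ip FM$ and $F$ succeeds with probability $\ip FF$. Since $\|M\|\le1$, Cauchy--Schwarz compares the two. Moving the origin to the strategy that guesses uniformly gives exactly the function $h$. This replaces the first two ingredients above. For the other two, all of Bob's states lie below one operator of small trace, so Alice can point to a suitable $c$ in a short public list.

The plan of passing through one measurement that does not depend on $y$ is that of~\cite{KT,BJL}, and the list is the rejection sampling of~\cite{JRS03,JRS05}, which we write out. Least-squares observables are due to Personick~\cite{Per}; see Tsang~\cite{Tsang} for their role as conditional expectations. They solve a Lyapunov equation, and positivity of such solutions is classical. Cauchy--Schwarz also underlies the Barnum--Knill theorem and its extension in~\cite{MLW}. For classical data the bound $h$ goes back to Cover and Hart~\cite{CH} and Devijver~\cite{Dev}. Our contribution is to assemble Personick's observables into the measurement used for the simulation, so that the property needed for the error bound holds by definition.

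For Theorem~\ref{thm:sparse}, Bob only has to decide whether $x$ lies in a known set of at most $\CS(f)$ elements. The textbook public-coin equality test~\cite{KN} and a union bound do this.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and proves one standard operator inequality. Theorem~\ref{thm:product} is proved in Section~\ref{sec:product} and Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}.

\section{Preliminary}\label{sec:prelim}

\subsection*{Quantum information theory}

Input sets are finite, Hilbert spaces are finite dimensional, and $\log$ is to base $2$. The dimension of a register $D$ is $|D|$. We write $A\le B$ if $B-A$ is positive semidefinite. A \emph{state} is an operator $\rho\ge0$ of trace one. A \emph{measurement} is a family of operators $M_z\ge0$ with $\sum_zM_z=\id$, and on $\rho$ it returns $z$ with probability $\Tr(\rho M_z)$. Note that $M_z^2\le M_z$, and that $A\le B$ implies $\Tr(AE)\le\Tr(BE)$ for every $E\ge0$.

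\begin{fact}\label{fact:dom}
A state $\rho_{DB}$ with marginal $\rho_B$ satisfies $\rho_{DB}\le|D|\;\id_D\otimes\rho_B$.
\end{fact}

\begin{proof}
By linearity we may take $\rho_{DB}$ to be a pure state $\ket\psi=\sum_i\ket i\ket{\psi_i}$, so that $\rho_B=\sum_j\ket{\psi_j}\bra{\psi_j}$. For every $\ket\phi=\sum_i\ket i\ket{\phi_i}$,
\[
|\langle\phi|\psi\rangle|^2=\Big|\sum_i\langle\phi_i|\psi_i\rangle\Big|^2
\le|D|\sum_{i,j}|\langle\phi_i|\psi_j\rangle|^2=|D|\,\bra\phi\id_D\otimes\rho_B\ket\phi. \qedhere
\]
\end{proof}

\subsection*{One-way communication complexity}

The cost of a protocol is the largest number of bits or qubits that Alice sends. Local computation is free. In a quantum protocol of cost $a$, Alice sends a register $D$ with $|D|\le2^a$. Bob then holds a state $\rho_x$ on $DB$, where $B$ is his share of the prior entanglement and is absent in the unassisted model. Alice does not act on $B$, so the marginal $\sigma_B$ of $\rho_x$ is the same for all $x$. Bob applies a measurement $(M^y_z)_{z\in\Z}$ and outputs the result.

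\begin{defn}
Let $\mu$ be supported on $f^{-1}(\Z)$, with marginals $\mu_X$ and $\mu_Y$. For $f(x,y)\ne\bot$, let $\mathrm{err}_{x,y}$ be the probability that a given protocol fails to output $f(x,y)$. Call $y$ \emph{complete} if $f(x,y)\neq\bot$ for all $x$ in the support of $\mu_X$, and in that case put $\mathrm{err}_y=\E_{x\sim\mu_X}\mathrm{err}_{x,y}$. The error of the protocol is
\begin{enumerate}
\item $\max_{x,y}\mathrm{err}_{x,y}$ in the worst case;
\item $\E_{(x,y)\sim\mu}\mathrm{err}_{x,y}$ under $\mu$;
\item $\max_y\mathrm{err}_y$, over complete $y$, under $\mu_X$.
\end{enumerate}
Each complexity is the least cost of a protocol of the given type whose error, in the given sense, is at most $\eps$.
\end{defn}

If $\mu$ is a product distribution, every $y$ in the support of $\mu_Y$ is complete, and the error under $\mu$ is $\E_{y\sim\mu_Y}\mathrm{err}_y$. In this setting~\cite{BJL} regards $f$ as total, which makes every $y$ complete. Remark~\ref{rem:complete} shows that some such convention is necessary.

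\section{Product distribution proof}\label{sec:product}

Recall that $h(t)=2t-dt^2/(d-1)$ and $2^r\ge\ln(1/\eta)$.

\begin{thmone}
For a product distribution $\mu$ supported on $f^{-1}(\Z)$, $0\le\eps\le1-1/d$ and $\nu\in\{\mu,\mu_X\}$,
\[
\sfR^{1,\nu}_{h(\eps)+\eta}(f)\le 2\,\sfQ^{1,\nu,*}_\eps(f)+r
\qquad\text{and}\qquad
\sfR^{1,\nu}_{h(\eps)+\eta}(f)\le \sfQ^{1,\nu}_\eps(f)+r .
\]
\end{thmone}

\begin{proof}
Write $p_x=\mu_X(x)$. Discard every $x$ with $p_x=0$ and every incomplete $y$, so that $f$ is total. Take a quantum protocol of cost $a$, and let $\eps_y$ be its value of $\mathrm{err}_y$. Put $k=2a$ if it uses entanglement and $k=a$ if it does not. We construct a classical protocol of cost $k+r$ with
\begin{equation}\label{eq:goal}
\mathrm{err}_y\le h(\eps_y)+\eta\qquad\text{for every }y.
\end{equation}
Since $h$ is concave, and increasing on $[0,1-1/d]$, averaging or maximizing~\eqref{eq:goal} over $y$ gives all four inequalities.

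Let $\tau=|D|\,\id_D\otimes\sigma_B$ in the assisted case and $\tau=\id_D$ in the unassisted case. In both cases, by Fact~\ref{fact:dom} in the first,
\begin{equation}\label{eq:dom}
\rho_x\le\tau\ \text{ for all }x,\qquad \Tr\tau\le2^k .
\end{equation}
Let $\rho=\sum_xp_x\rho_x$. The support of $\rho$ contains that of every $\rho_x$. Compressing all operators to this subspace preserves~\eqref{eq:dom} and Bob's outcome probabilities, so we may assume that $\rho$ is positive definite.

\medskip\noindent\textbf{The measurement.}
The formula $\ip AB=\operatorname{Re}\Tr(\rho AB)$ defines an inner product on the real vector space of Hermitian operators. Every linear functional on this space is the inner product with some vector, so for each $x$ there is a Hermitian $E_x$ with
\begin{equation}\label{eq:def}
\ip{E_x}{B}=p_x\Tr(\rho_xB)\qquad\text{for all Hermitian }B .
\end{equation}
Summing over $x$ gives $\ip{\sum_xE_x}{B}=\Tr(\rho B)=\ip\id B$ for all $B$, hence $\sum_xE_x=\id$. If $E_x\ket v=\lambda\ket v$ with $v\ne0$, then~\eqref{eq:def} with $B=\ket v\bra v$ reads $\lambda\bra v\rho\ket v=p_x\bra v\rho_x\ket v$, hence $\lambda\ge0$. So $E=(E_x)_x$ is a measurement.

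\medskip\noindent\textbf{Its error.}
Fix $y$. Measuring $E$ and answering $f(c,y)$ on outcome $c$ amounts to the measurement $F$ with $F_z=\sum_{c:f(c,y)=z}E_c$. Let $\delta_y$ be the error of this strategy for $x\sim\mu_X$. Extend the inner product to tuples by $\ip G{G'}=\sum_{z\in\Z}\ip{G_z}{G'_z}$. By~\eqref{eq:def}, any measurement $G=(G_z)_{z\in\Z}$ returns $f(x,y)$ with probability
\[
\sum_xp_x\Tr(\rho_xG_{f(x,y)})=\sum_x\ip{E_x}{G_{f(x,y)}}=\ip FG .
\]
Apply this to $F$ and to Bob's measurement $M=(M^y_z)_z$, and recall that $\sum_zM_z^2\le\id$:
\[
\ip FF=1-\delta_y,\qquad \ip FM=1-\eps_y,\qquad \ip MM\le1 .
\]
The uniform guess $U=(\id/d,\dots,\id/d)$ has $\ip GU=1/d$ for every measurement $G$, including $U$. Subtracting $U$ from both arguments therefore lowers each of the three inner products by $1/d$. With $\gamma=1-1/d$, Cauchy--Schwarz for $F-U$ and $M-U$ gives
\[
(\gamma-\eps_y)^2\le(\gamma-\delta_y)\,\gamma,
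\qquad\text{that is,}\qquad
\delta_y\le2\eps_y-\eps_y^2/\gamma=h(\eps_y).
\]

\medskip\noindent\textbf{The classical protocol.}
Let $K=\Tr\tau$ and $N=2^{k+r}$.
\begin{enumerate}
\item The public coins are independent samples $c_1,\dots,c_N\in\X$ with $\Pr[c_i=c]=\Tr(\tau E_c)/K$.
\item Alice marks each index $i$ independently with probability $\Tr(\rho_xE_{c_i})/\Tr(\tau E_{c_i})$, which is at most $1$ by~\eqref{eq:dom}. She sends the first marked index, or $1$ if there is none.
\item On receiving $i$, Bob outputs $f(c_i,y)$.
\end{enumerate}
Fix $x$. The $N$ trials are independent, and $\Pr[c_i=c\text{ and $i$ is marked}]=\Tr(\rho_xE_c)/K$. So each index is marked with probability $1/K$, and no index is marked with probability $(1-1/K)^N\le\exp(-2^r)\le\eta$. Given that some index is marked, the first marked sample equals $c$ with probability $\Tr(\rho_xE_c)$, exactly as if $E$ had been measured on $\rho_x$. Averaging over $x$ gives $\mathrm{err}_y\le\delta_y+\eta\le h(\eps_y)+\eta$, which is~\eqref{eq:goal}.
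\end{proof}

\begin{rem}
Equation~\eqref{eq:def} says that $\rho E_x+E_x\rho=2p_x\rho_x$. In an eigenbasis of $\rho$, it divides the $(i,j)$ entry of $p_x\rho_x$ by the arithmetic mean of the eigenvalues $\lambda_i$ and $\lambda_j$. The pretty good measurement divides by their geometric mean, so the two measurements differ in general.
\end{rem}

\begin{rem}\label{rem:complete}
The $\mu_X$ inequalities would be false if the maximum also ranged over incomplete $y$, with undefined entries counted as correct. Consider the promise problem of deciding whether $x,y\in\{0,1\}^n$ are equal or at Hamming distance $n/2$, for $n$ a power of two. It has an errorless one-way protocol with $\log n$ qubits, while deterministic protocols need $\Omega(n)$ bits~\cite{BCW}. Take $\mu_X$ uniform, and put $\mu_Y$ on one added input $y$ on which $f$ is constant. With $\eps=0$ and $\eta=2^{-3n}$, that reading would give an $O(\log n)$-bit protocol that errs on fewer than one input pair in expectation. Fixing its coins would contradict the lower bound.
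\end{rem}

\section{Non-product distribution proof}\label{sec:sparse}

\begin{thmtwo}
For $f:\X\times\Y\to\{0,1,\bot\}$ and $0<\eta<1/2$, we have $\sfR^1_\eta(f)\le\lceil\log(\CS(f)/\eta)\rceil$, read as $0$ if $\CS(f)=0$. If also $\eps>0$ and $\eps/\eta+\eta<1/2$, then $\sfR^{1,\mu}_{3\eta}(f)\le\CS(f)\,\sfQ^{1,\mu}_\eps(f)/\eta$ for every $\mu$ supported on $f^{-1}(\{0,1\})$.
\end{thmtwo}

\begin{proof}
Let $s=\CS(f)$. For each $y$ choose $b_y\in\{0,1\}$ such that $S_y=\{x:f(x,y)=b_y\}$ has at most $s$ elements. If $s=0$, Bob outputs $1-b_y$ without any message and is always right. So let $s\ge1$ and $\ell=\lceil\log(s/\eta)\rceil$.

The public coins are a uniformly random function $H:\X\to\{0,1\}^\ell$, and Alice sends $H(x)$. Bob outputs $b_y$ if $H(x)\in H(S_y)$, and $1-b_y$ otherwise. He is always right when $x\in S_y$. When $f(x,y)=1-b_y$, he errs only if $x$ collides with an element of $S_y$, which has probability at most $s2^{-\ell}\le\eta$. This proves the first claim.

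For the second, note that $\ell\le s/\eta$ because $s/\eta>2$. This suffices if $\sfQ^{1,\mu}_\eps(f)\ge1$. If $\sfQ^{1,\mu}_\eps(f)=0$, the output distribution of the quantum protocol depends only on $y$. Bob can then sample it classically without a message, with error at most $\eps<3\eta$.
\end{proof}

\end{document}
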